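\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\lras}{\,\longrightarrow\,}
\newcommand{\ms}{\mathcal}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[]{Twistor spaces of algebraic dimension two whose fundamental system is empty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a twistor space over $5\CP^2$ which has algebraic dimension two and contains no fundamental divisor. Its anti-canonical system is a net of K3 surfaces. The net defines an elliptic fibration over the plane, and the half-anti-canonical bundle has order two on the general fibre. Conversely, if a twistor space over $n\CP^2$, $n>4$, has algebraic dimension two, no fundamental divisor, and an anti-canonical system of dimension at least two, then $n=5$.
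\end{abstract}
\maketitle

\section{Introduction}

The algebraic dimension $a(Z)$ of a compact complex manifold $Z$ is the transcendence degree of its field of meromorphic functions. We study it for the twistor space $Z$ of a self-dual metric \cite{AHS} on $n\CP^2$, the connected sum of $n$ complex projective planes. The anti-canonical bundle of $Z$ has a natural square root $F$, and $a(Z)$ equals the Iitaka dimension of $F$. The linear system $|F|$ is called the fundamental system, and its members are the fundamental divisors.

Suppose that the metric has positive scalar curvature. Then $a(Z)=3$ if $n<4$, while for $n=4$ the possible values are $1$, $2$ and $3$ \cite{Po,CK}. For every $n>4$ the values $0$, $1$ and $3$ occur \cite{DF,Po,LB91}. Examples with $a(Z)=2$ and $\dim|F|=1$ were announced in \cite{Fu04}. However, Honda and Kreu\ss ler \cite{HK} proved that these two conditions are incompatible when $n>4$. Together with \cite{Kr}, their theorem leaves two possibilities for a twistor space with $n>4$ and $a(Z)=2$: the system $|F|$ has exactly one member, or it is empty. The existence problem is posed in \cite{HK} and again in \cite{Ho18}.

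This article concerns the second possibility. The usual way to compute $a(Z)$ is to restrict multiples of $F$ to a fundamental divisor, and here there is none. The first linear system that can be used instead is the anti-canonical system $|2F|$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n>4$. A twistor space $Z$ over $n\CP^2$ satisfying
\[
a(Z)=2,\qquad |F|=\emptyset,\qquad \dim|2F|\ge 2
\]
exists if and only if $n=5$.
\end{theorem}

We will see that, given the first two conditions, the third says exactly that the anti-canonical map is an algebraic reduction of $Z$. The existence part has a more precise form.

\begin{theorem}\label{thm:ex}
There is a self-dual metric on $5\CP^2$ whose twistor space $Z$ has the following properties.
\begin{enumerate}
\item[\em (i)] The system $|2F|$ is a net, and its general member is a smooth K3 surface. Its base locus consists of eight disjoint smooth rational curves with normal bundle $\ms O(-2)^{\oplus2}$.
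\item[\em (ii)] Blowing up these curves turns the anti-canonical map into an elliptic fibration over $\CP^2$. The restriction of $F$ to a general fibre has order exactly two.
\item[\em (iii)] The ring $\bigoplus_{k\ge0}H^0(Z,kF)$ is a polynomial ring in three generators of degree two. In particular, $a(Z)=2$, and $|kF|=\emptyset$ for every odd $k$.
\end{enumerate}
\end{theorem}

Thus all four values of the algebraic dimension occur over $5\CP^2$. We do not settle the existence problem for $n\ge6$. Theorem \ref{thm:main} shows that an example with $n\ge6$ and $|F|=\emptyset$ would have to satisfy $\dim|2F|\le1$.

The closest earlier work we know is \cite{Ho15}, where Honda studies twistor spaces over $n\CP^2$, $n>4$, through an anti-canonical pencil, including a pencil of K3 surfaces for $n=5$. Those spaces are specified by a fundamental divisor which they contain.

We now describe the proofs. The group $\Gamma=\ZZ_3\times\ZZ_3$ acts on the Fubini--Study plane, and the quotient has four isolated singular points. At each of them we take the connected sum with the weighted projective plane $\CP(3,1,1)$. The latter carries the conformal compactification of LeBrun's metric on $\ms O(-3)$ \cite{LB88,Jo}; see \cite{Ho12} for a study of its twistor space. The gluing is done by the method of Donaldson and Friedman \cite{DF}, in the orbifold form due to LeBrun--Singer \cite{LS} and Zhou \cite{Zh}.

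An arbitrary gluing is not sufficient. The twistor space of $\CP(3,1,1)$ contains two curves on which $F$ is negative, and we need these curves to survive. We flip them, which produces a Fano orbifold, then smooth the union, and flip back. The three $\Gamma$-invariant anti-canonical sections on the twistor space of $\CP^2$ extend to the smoothing. The eight flips raise the anti-canonical degree from $-16$ to exactly $0$, and this forces the net to define an elliptic fibration. The pieces are described in Section \ref{s:pieces} and glued in Section \ref{s:glue}.

The converse is proved in Section \ref{s:bound}. In the main case a real anti-canonical divisor is a K3 surface with a free anti-holomorphic involution, and the quotient has $b_2^-=9$. The absence of fundamental divisors forces four conjugate pairs of base curves, by an argument modelled on Nikulin's treatment of even sets of curves \cite{Ni}. These pairs take up four of the nine dimensions.

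We write tensor products of line bundles additively, and $\sigma$ denotes a real structure. Line bundles and blow-ups on an orbifold are understood equivariantly in orbifold charts. We use the Kodaira--Akizuki--Nakano vanishing theorem for compact orbifolds, which is proved by harmonic theory just as for manifolds (cf.\ \cite{Ba}). We put $\omega=e^{2\pi i/3}$.

\section{Two orbifold twistor spaces}\label{s:pieces}

The twistor space of the Fubini--Study metric is the flag manifold
\[
\FF=\{(p,q)\in\CP^2\times\CP^2 \mid p_0q_0+p_1q_1+p_2q_2=0\},
\]
with $F=\ms O(1,1)$ and $\sigma(p,q)=(\ol q,\ol p)$. Let $\Gamma\subset PU(3)$ be generated by $A=\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation $B$ of the coordinates. It acts on $q$ by the dual representation.

Every non-trivial element of $\Gamma$ is conjugate to $A$ in $PU(3)$. Its three fixed points are permuted cyclically by the elements of $\Gamma$ which are not powers of it. Hence $\CP^2$ has twelve points with non-trivial stabiliser, and they form four orbits. Each looks like the fixed point $(0:0:1)$ of $A$, whose twistor line is $L=\{p_2=q_2=0\}$.

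The exceptional divisor of the blow-up of $L$ is $\CP^1\times\CP^1$. It has affine coordinates $\zeta=p_1/p_0$ and $\eta=p_0q_2/(p_2q_1)$, and local equation $u=p_2/p_0$. The action of $A$ is
\begin{equation}\label{w1}
(\zeta,\eta,u)\longmapsto(\omega\zeta,\eta,\omega^2u).
\end{equation}

\begin{lemma}\label{lem:flag}
The space $H^0(\FF,2F)^\Gamma$ has dimension three, and its base locus is finite. In particular, it defines a dominant rational map to $\CP^2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the standard representation of $SU(3)$. Then $H^0(\FF,2F)=S^2\rho\otimes S^2\rho^*-\rho\otimes\rho^*$ has dimension $27$, and $A$ has trace zero on it. So the invariant part has dimension three. With $m_i=p_iq_i$, it contains
\begin{align*}
s_0&=m_0m_1+m_1m_2+m_2m_0,\\
s_1&=p_1p_2q_0^2+p_2p_0q_1^2+p_0p_1q_2^2,\\
s_2&=q_1q_2p_0^2+q_2q_0p_1^2+q_0q_1p_2^2.
\end{align*}
Consider a common zero. As $\sum m_i=s_0=0$, either all $m_i$ vanish, or we can scale $q$ so that $m_i=\epsilon^i$ with $\epsilon=\omega^{\pm1}$. In the first case one of $p,q$ is a coordinate point, and $s_1=s_2=0$ forces the other to be one too. In the second case $s_1=s_2=0$ reads
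\[
\textstyle\sum\epsilon^{2i}p_i^{-3}=\sum\epsilon^{-i}p_i^3=0,
\]
so $(p_0^3:p_1^3:p_2^3)$ lies on a smooth conic and on a line. Thus the base locus is finite. As $F$ is ample, two general members meet in a curve, hence also outside the base locus. Therefore the image is a surface.
\end{proof}

The second piece is one of Joyce's quaternionic quotients \cite{Jo}. We need its twistor space explicitly, so we give the details. Write $z=(z_0,z')$ and $w=(w_0,w')$, with $z'=(z_1,z_2)$ and $w'=(w_1,w_2)$. Let $T=(\CC^*)^2$ act on the cone
\[
R=\{z_0w_0+z_1w_1+z_2w_2=0\}\subset\CC^6
\]
by
\[
(s,t)\cdot(z_0,z';w_0,w')=(sz_0,\ s^{-1}t^2z';\ tw_0,\ s^2t^{-1}w').
\]
On the quotients considered below, $F$ denotes the line bundle whose sections are the functions of weight $st$. Adjunction gives $-K=2F$. Put
\[
Z'=\{(z,w)\in R\mid z\ne0,\ w\ne0\}/T,\qquad \sigma(z,w)=(\ol w,-\ol z).
\]
The stabilisers are trivial except along $L'=\{z_0=w_0=0\}\simeq\CP^1$, where they are generated by $(\omega,\omega^2)$.

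\begin{proposition}\label{prop:LB}
The space $Z'$ is the twistor space of a self-dual orbifold metric on $\CP(3,1,1)$, and $L'$ is the line over the singular point.
\end{proposition}

\begin{proof}
Let $\Sigma\subset R$ be given by $|z|=|w|=1$. It is the set of orthonormal pairs $(z,\ol w)$ in $\CC^3$, so $|z_0|^2+|w_0|^2\le1$ on $\Sigma$. Consider $h=|z|^2-|w|^2$ along an orbit of $(e^{-r},e^{r})$, $r\in\RR$. At a point of $\Sigma$ we have
\[
dh/dr=12-8(|z_0|^2+|w_0|^2)>0.
\]
By homogeneity $dh/dr>0$ at every zero of $h$. Moreover $h>0$ for $r\gg0$. This is clear if $z'\neq0$, and if $z'=0$ it follows from $z_0\ne0$, $w_0=0$. Likewise $h<0$ for $r\ll0$. Hence each orbit of $(\RR_{>0})^2$ meets $\Sigma$ exactly once, transversally, and $Z'=\Sigma/U(1)^2$ is a compact complex orbifold.

The vector product $z\times\ol w\in S^5$ transforms under $U(1)^2$ with weights $(t/s)^3,\,t/s,\,t/s$. It therefore defines an orbifold fibre bundle $Z'\to\CP(3,1,1)$. The fibres are the lines
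\[
(a:b)\longmapsto(az+b\ol w,\ aw-b\ol z),\qquad (z,w)\in\Sigma,
\]
on which $\sigma$ is the antipodal map and $F$ has degree two. So the normal bundle $N$ of a fibre has degree two. The neighbouring fibres give four real sections which span each fibre of $N$ over $\RR$. Thus $N$ is $\ms O(1)^{\oplus2}$ or $\ms O(2)\oplus\ms O$. The latter is impossible, because the real sections would span only a real line in the trivial quotient. The inverse twistor construction \cite{AHS}, applied in orbifold charts, now gives the metric.
\end{proof}

Near $L'$ we use the chart $z_1=w_2=1$. The exceptional divisor of the blow-up of $L'$ has affine coordinates $\zeta=w_0/z_0$ and $\eta=z_2$, and local equation $v=z_0$. The stabiliser acts by
\begin{equation}\label{w2}
(\zeta,\eta,v)\longmapsto(\omega\zeta,\eta,\omega v).
\end{equation}

We next flip two curves in $Z'$. Where $w_0\ne0$, we can put $w_0=1$ and eliminate $z_0$. What remains is $\CC^4\ni(z',w')$ with a $\CC^*$-action of weights $(1,1,-2,-2)$. The corresponding open set of $Z'$ is the quotient of $\{z'\ne0\}$. This is the total space of $\ms O(-2)^{\oplus2}$ over the curve $C=\{w'=0\}$. We replace it by the quotient of $\{w'\neq0\}$, which has transversal $A_1$-singularities along $C^+=\{z'=0\}$. We do the same for $\ol C=\sigma(C)$, and call the resulting orbifold $X'$.

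The blow-up of $Z'$ along $C\cup\ol C$ is the crepant resolution of these two curves of singularities. Each of its exceptional divisors is $\CP^1\times\CP^1$, with normal bundle $\ms O(-2,-1)$.

By construction, $X'$ is the quotient of the open subset of $R$ on which one of the monomials $z_iw_j$, $z_0^3z_i$, $w_0^3w_j$ $(i,j\in\{1,2\})$ is non-zero. This is the semi-stable locus for the character $st$, and all stabilisers on it are finite. Hence $X'$ is a projective orbifold on which $F$ is ample. In particular,
\begin{equation}\label{van}
H^2(X',\Theta)=0,\qquad H^1(X',\ms O)=H^1(X',2F)=0 .
\end{equation}
The unstable locus has codimension two in $R$, so sections on $X'$ are given by polynomials.

\begin{lemma}\label{lem:V}
Let $V\to X'$ be the blow-up of $L'$, with exceptional divisor $Q$.
\begin{enumerate}
\item[\em (i)] We have $H^1(V,2F-4Q)=0$, and the restriction map $H^0(V,2F-4Q)\to H^0(Q,2F-4Q)$ is an isomorphism.
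\item[\em (ii)] A vector field on $V$ which induces the zero vector field on $Q$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The monomials not divisible by $z_0w_0$ form a basis of $\CC[R]$. Those of weight $(st)^2$ are the nine monomials of bidegree $(2,2)$ in $(z',w')$, together with $z_0^3z_i$ and $w_0^3w_j$. Filter the span of the first nine by the powers of $z_1w_1+z_2w_2=-z_0w_0$. The quotients have dimensions $5,3,1$, and their non-zero elements vanish along $L'$ to order exactly $0,2,4$. The other four monomials vanish to order three, with independent leading terms. So, if $I$ is the ideal of $L'$, then $h^0(2F)=13$ and $H^0(I^4\otimes2F)$ is spanned by $(z_0w_0)^2$.

The invariant monomials in $z_0,w_0$ of degree at most three are $1$, $z_0w_0$, $z_0^3$ and $w_0^3$. Hence
\[
h^0(2F\otimes\ms O/I^4)\le h^0(\ms O_{\CP^1}(4))+h^0(\ms O_{\CP^1}(2))+2h^0(\ms O_{\CP^1}(1))=12.
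\]
So $H^0(2F)\to H^0(2F\otimes\ms O/I^4)$ is surjective, and \eqref{van} gives $H^1(V,2F-4Q)=H^1(I^4\otimes 2F)=0$. The only invariant monomial of degree four is $(z_0w_0)^2$, so this section also spans $H^0(Q,2F-4Q)$.

(ii) The vector field descends to $X'$. By the Euler sequence and \eqref{van}, it comes from a $T$-invariant derivation of $\CC[R]$, which is necessarily linear. Modulo the Lie algebra of $T$, we may assume that it kills $z_0$ and $w_0$. It then acts by some $\xi\in\mathfrak{gl}_2$ on $z'$, and dually on $w'$. If $\xi$ is not scalar, it moves $\eta$. If $\xi$ is a non-zero scalar, it rescales $\zeta$.
\end{proof}

\section{A twistor space whose anti-canonical system is a net}\label{s:glue}

Blow up the twelve special twistor lines in $\FF$, and let $U$ be the orbifold quotient by $\Gamma$. It has four exceptional divisors $Q_1,\dots,Q_4$. Take four copies $V_1,\dots,V_4$ of $V$, and identify $Q_a$ with the exceptional divisor of $V_a$, matching the two $\zeta$-lines and the two $\eta$-lines. On both sides $\sigma$ is antipodal on each factor. So, by \eqref{w1} and \eqref{w2}, the identification can be chosen real and $\ZZ_3$-equivariant. It exchanges the rulings contracted on the two sides, as in \cite{DF}. We obtain a normal crossing orbifold
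\[
X_0=U\cup V_1\cup\dots\cup V_4
\]
with a real structure. The two normal bundles of $Q_a$ have bidegrees $(1,-1)$ and $(-1,1)$, and $uv$ is invariant. Hence their product is equivariantly trivial.

Let $\hat X_0\to X_0$ be the resolution of the eight curves of $A_1$-singularities, and let $\hat X_0\to Z_0$ be the contraction of the other rulings. Thus $Z_0$ is built like $X_0$, with $Z'$ in place of $X'$.

\begin{proposition}\label{prop:smooth}
The diagram $X_0\leftarrow\hat X_0\to Z_0$ is the central fibre of a diagram $\ms X\leftarrow\hat{\ms X}\to\ms Z$ of proper flat families over a disc $\Delta$. The total spaces are smooth orbifolds, with real structures covering $t\mapsto\ol t$.

For $t\ne0$, the fibre $Z_t$ is a manifold, and $\hat X_t$ is its blow-up along eight disjoint smooth rational curves with normal bundle $\ms O(-2)^{\oplus2}$. The map $\hat X_t\to X_t$ contracts the exceptional divisors to curves of $A_1$-singularities.
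\end{proposition}

\begin{proof}
We first compute the deformation theory of the orbifold $X_0$, following \cite{DF}. Put $Q=\bigcup Q_a$. There is an exact sequence
\[
0\lras\Theta_{X_0}\lras\Theta_U(-\log Q)\oplus\bigoplus_a\Theta_{V_a}(-\log Q_a)\lras\Theta_Q\lras0.
\]
The middle terms have the same cohomology as the sheaves of vector fields on $\FF/\Gamma$ and $X'$ which are tangent to the blown-up lines. The normal bundles of these lines have $H^1=0$, and both orbifolds are Fano. So the middle terms have $H^2=0$. As $H^1(\Theta_Q)=0$, we obtain $H^2(\Theta_{X_0})=0$. Also $\ms Ext^1(\Omega_{X_0},\ms O)\simeq\ms O_Q$ has no $H^1$. Therefore $\mathrm{Ext}^2(\Omega_{X_0},\ms O)=0$, and
\begin{equation}\label{T1}
\mathrm{Ext}^1(\Omega_{X_0},\ms O)\lras H^0(\ms O_Q)=\CC^4
\end{equation}
is surjective. Since $H^0(\FF,\Theta)^\Gamma=\mathfrak{sl}_3^{\,\Gamma}=0$, Lemma \ref{lem:V} (ii) shows that $X_0$ and $\hat X_0$ have no non-zero vector fields.

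It follows that $X_0$ has a universal formal deformation with smooth base, on which $\sigma$ acts. Choose a real formal arc in the base whose tangent vector has four non-zero components under \eqref{T1}. The induced formal deformation is locally trivial along the curves $C^+$, so these can be resolved simultaneously. Along $Q$ it is given in orbifold charts by $uv=t\cdot(\text{invariant unit})$, and we absorb the unit into $u$.

To pass to a convergent family, we work with the complex space underlying $\hat X_0$. It has a Kuranishi family \cite{Gr}. This family is universal, because there are no vector fields, and so it has a real structure. Our formal deformation gives a real formal arc in its base. By Artin's theorem \cite{Ar} over $\RR$, for any $N$ there is a convergent real arc which agrees with it modulo $t^N$. Let $\hat{\ms X}\to\Delta$ be the induced family.

Near a point of $Q$, this family agrees modulo $t^N$ with $\{uv=t\}\times\CC^2$, or with its quotient by the action given by \eqref{w1} and \eqref{w2}. Both models are smooth over $t\neq0$, because the action is free where $uv\ne0$. Hence their Jacobian ideals over $\CC[t]$ contain a power of $t$. By \cite[Lemme 1]{El} and \cite{Ar}, they are then determined among flat families by a finite truncation in $t$. So for large $N$ the family $\hat{\ms X}$ is locally isomorphic to these models. It is thus a smooth orbifold with central fibre $\hat X_0$, and $\hat X_t$ is a manifold for small $t\ne0$.

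The normal bundle $\ms O(-2,-1)$ of each of the eight exceptional divisors has no cohomology. So these divisors extend uniquely to divisors $\CP^1\times\CP^1\times\Delta$, after shrinking $\Delta$ \cite{Ko}. Either ruling can be contracted \cite{FN,Fu75}, and this gives $\ms Z$ and $\ms X$.
\end{proof}

From now on we shrink $\Delta$ whenever necessary.

\begin{proposition}\label{prop:tw}
For small $t>0$, the manifold $Z_t$ is the twistor space of a self-dual metric on $5\CP^2$.
\end{proposition}

\begin{proof}
We use the following theorem of Donaldson and Friedman \cite[\S4]{DF}. Suppose that compact twistor spaces are blown up along real twistor lines and glued along the exceptional quadrics as above. If the result is the central fibre of a real family with smooth total space, then the nearby real fibres are twistor spaces over the connected sum. The argument near a quadric is local and equivariant, so the theorem also holds for connected sums at cyclic orbifold points; see \cite{LS} for $\ZZ_2$ and \cite{Zh} in general.

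Thus $Z_t$ is a twistor space over the manifold $M$ obtained from $\CP^2/\Gamma$ by taking the connected sum with $\CP(3,1,1)$ at each singular point. We call this operation resolving the point. It amounts to an equivariant connected sum with $\CP^2$ before passing to the quotient, and it inserts a sphere of self-intersection $3$. It remains to identify $M$.

Let $N$ be the resolution of $\CP^2/\langle A\rangle$, so that $M$ is the resolution of $N/\langle B\rangle$. The quotient $T_0$ of the diagonal torus of $PU(3)$ by $\langle A\rangle$ acts on $N$, with a hexagon as orbit space. The manifold $N$ is simply connected and positive definite, so $N\simeq4\CP^2$ by \cite{OR}.

The coordinate lines give three disjoint $T_0$-invariant spheres in $N$, each of self-intersection $(1+1+1)/3=1$. They are permuted cyclically by $B$. Blow them down equivariantly to get a manifold $N'$. Then $M$ is the connected sum of $\CP^2$ and the resolution of $N'/\langle B\rangle$.

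The orbit space of $N'$ is a triangle, which $B$ rotates. So we can identify $N'$ equivariantly with $\CP^2$, in such a way that $B$ acts on the torus and on the triangle as the cyclic permutation of coordinates does. The two actions of $\ZZ_3$ then differ by a cocycle with values in the group $\ms G$ of smooth maps from the triangle to $T_0$ (see \cite{HS}). The exponential sequence gives $H^1(\ZZ_3,\ms G)=H^2(\ZZ_3,\pi_1(T_0))$. This vanishes, because $\pi_1(T_0)$ has no non-zero invariants. Hence the two actions are conjugate. As $B$ is conjugate to $A$ in $PU(3)$, the resolution of $N'/\langle B\rangle$ is diffeomorphic to $N$. Therefore $M\simeq N\#\CP^2\simeq5\CP^2$.
\end{proof}

Fix a small $t>0$, and write $Z,\hat X,X$ for the fibres over $t$. Let $C_j\subset Z$ be the eight curves, and $E_j\subset\hat X$ the exceptional divisors. Let $H$ denote the line bundle $-K_X$, and also its pull-back $-K_{\hat X}=2F-\sum E_j$. As $Z$ and $X$ are isomorphic in codimension one,
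\begin{equation}\label{same}
H^0(Z,2kF)=H^0(X,kH)=H^0(\hat X,kH).
\end{equation}
A twistor space over $n\CP^2$ satisfies $F^3=8-2n$ \cite{Hi81}. By adjunction $FC_j=-1$, so $FE_j^2=1$. Also $E_j^3=4$. Hence
\begin{equation}\label{H3}
H^3=8F^3+\sum_j(6FE_j^2-E_j^3)=-16+8\cdot2=0.
\end{equation}

\begin{proposition}\label{prop:free}
The system $|H|$ is a net without base points, and it maps $X$ onto $\CP^2$.
\end{proposition}

\begin{proof}
The bundle $-K_{\ms X}$ restricts to $2F-2Q$ on $U$, and to $2F-2Q_a$ on $V_a$. Consider
\[
\ms L=-K_{\ms X}+2\textstyle\sum V_a.
\]
It restricts to the anti-canonical bundle on the fibres over $t\neq0$, to $2F$ on $U$, and to $2F-4Q_a$ on $V_a$. The Mayer--Vietoris sequence, Lemma \ref{lem:V} (i) and $H^1(\FF,2F)=0$ give
\[
H^0(X_0,\ms L)\simeq H^0(\FF,2F)^\Gamma,\qquad H^1(X_0,\ms L)=0.
\]
Taking local invariants is exact, so the usual base change theorem applies to $\ms L$. Hence $s_0,s_1,s_2$ extend to sections of $\ms L$ which restrict to a basis on every fibre. By Lemma \ref{lem:flag}, the map they define has rank two at some point of $U$, and therefore also at some point of $X$.

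The net has no fixed component. Indeed, its fixed part on $Z$ is a real divisor, so its class is an integer multiple of $F$. If this class were $F$, we would have $h^0(F)=3$, and so $h^0(2F)\ge5$. It clearly cannot be $2F$.

Let $\ms B\subset\ms X$ be the common zero locus of the three sections. Suppose that $D$ is an irreducible base curve of $|H|$. As $t$ is small, $D$ lies in a two-dimensional component of $\ms B$ which dominates $\Delta$. By normalising this component and taking the Stein factorisation over $\Delta$, we see that $D$ specialises to a non-zero effective cycle $D_0$ in $\ms B\cap X_0$. By Lemma \ref{lem:flag}, the cycle $D_0$ is supported in $\bigcup V_a$. For small rational $\varepsilon>0$, the class $-K_{\ms X}-(2-\varepsilon)\sum V_a$ restricts to $H$ on $X$, and to the ample class $2F-\varepsilon Q_a$ on $V_a$. Therefore $HD>0$.

Now intersect two general members of $|H|$. On each component of the resulting curve the degree of $H$ is non-negative, and it is positive on every base curve. By \eqref{H3} there are no base curves. Isolated base points would also make $H^3$ positive, so there are none.
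\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $f:\hat X\to\CP^2$ be the morphism given by $|H|$, and let $G$ be the inverse image of a general line. By Bertini's theorem, $G$ is smooth and connected. Its canonical bundle is trivial. Also $H^1(\ms O_G)=0$, because $H^1(\ms O_{\hat X})$ and its dual $H^2(K_{\hat X})$ vanish. So $G$ is a K3 surface, and $h^0(G,H)=2$. It follows that $f|_G:G\to\CP^1$ has connected fibres. Its general fibre $E$ is an elliptic curve. In particular, $f$ has connected fibres.

The bundle $H$ has degree one on the fibres of $E_j\to C_j$, and degree zero on the other ruling. Hence $G$ is mapped isomorphically onto its image in $Z$, and $G\cap E_j$ is a copy of $C_j$ lying in a fibre of $f|_G$. This proves (i), and shows that
\begin{equation}\label{even}
2F|_G\sim E+C_1+\dots+C_8.
\end{equation}
Thus $2F|_E$ is trivial.

Suppose that $F|_E$ is trivial for general $E$. Then $F|_G$ is represented by a divisor $D$ supported in fibres. By \eqref{even}, the divisor $2D-\sum C_j$ is the pull-back of a divisor of degree one on $\CP^1$. Reducing modulo two, we find an odd number of fibres whose components of odd multiplicity are exactly $C_1,\dots,C_8$. These curves are disjoint, smooth and rational, and a K3 surface has no multiple fibres. So each of these fibres is of type $I_b^*$, $II^*$, $III^*$ or $IV^*$. Each of these types has exactly four components of odd multiplicity. This is a contradiction, as $8$ is not an odd multiple of $4$. We have proved (ii).

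By (ii), a section of an odd multiple of $F$ vanishes on the general fibre of $f$, so it is zero. By \eqref{same}, we have $H^0(Z,2kF)=H^0(\CP^2,\ms O(k))$. This proves (iii).
\end{proof}

\section{The restriction on $n$}\label{s:bound}

In this section $Z$ is a twistor space over $n\CP^2$ with $a(Z)=2$, $|F|=\emptyset$ and $\dim|2F|\ge2$. We show that $n\le5$, which completes the proof of Theorem \ref{thm:main}. For elliptic surfaces and K3 surfaces we refer to \cite{BHPV}.

We recall some standard facts. Since $a(Z)\ge2$, the conformal class contains a metric of positive scalar curvature \cite{Ga,Pc}. Hence $H^1(Z,-F)=0$ by \cite{Hi80}. The group $\mathrm{Pic}\,Z=H^2(Z,\ZZ)$ is torsion free, and
\[
H^2(Z,\QQ)=\QQ F\oplus P,
\]
where $P\simeq\QQ^n$ is pulled back from $n\CP^2$. The classes in $P$ are invariant under $\sigma^*$, while $\sigma^*[D]=-[\ol D]$ for a divisor $D$.

The degree of a divisor is its intersection number with a twistor line. A non-zero effective divisor $D$ has positive degree, and $D+\ol D\in|(\deg D)F|$. So $Z$ has no effective divisor of degree one. Anti-canonical divisors have degree four, and we obtain:
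\begin{itemize}
\item[$(*)$] Every proper non-zero subdivisor $D$ of a member of $|2F|$ is irreducible of degree two. It satisfies $D+\ol D\sim2F$ and $D\not\sim\ol D$.
\end{itemize}

Let $\Phi$ be the anti-canonical map of $Z$.

\begin{lemma}\label{lem:nocon}
The system $|2F|$ has no fixed component, the image of $\Phi$ is a surface, and $\Phi$ contracts no divisor to a point.
\end{lemma}

\begin{proof}
The fixed part is real, so it is zero by $(*)$. If the image were a curve, a general member would be a sum of at least two homologous divisors, which also contradicts $(*)$.

Suppose that a prime divisor $D$ is contracted to a point. Then $D$ lies in a pencil of members of $|2F|$. By $(*)$ the divisor $\ol D$ moves, and hence so does $D$. Let $x,y$ be independent sections of $\ms O(D)$, where $x$ defines $D$. The section $y$ does not vanish identically on $D$, and no member of $|\ol D|$ contains $D$. So the sections $y\ol x$ and $y\ol y$ of $2F$ are independent on $D$, a contradiction.
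\end{proof}

Let $\mu:\tilde Z\to Z$ be a real resolution of the indeterminacy of $\Phi$, and let $f:\tilde Z\to Y$ be given by the Stein factorisation of $\Phi\mu$. This is an algebraic reduction, so its general fibre is an elliptic curve \cite[\S12]{Ue}. No divisor of $\tilde Z$ dominates $Y$, for otherwise $Z$ would be Moishezon. In particular, the general fibre is disjoint from the base locus of $|2F|$.

Choose a real member $G\in|2F|$ outside a countable union of proper subvarieties, and let $g\subset Y$ be the corresponding smooth curve. The group $\mathrm{Pic}\,Z$ is countable. So we may assume that a line bundle which is trivial on the general fibre over $g$ is trivial on the general fibre of $f$.

Let $\tilde G$ be the minimal resolution of the normalisation of $G$. It is an elliptic surface over $g$, on which $\sigma$ acts freely. We write $E$ for its fibre and put $\chi=\chi(\ms O_{\tilde G})$. Since $\omega_G$ is trivial, $-K_{\tilde G}$ is represented by a real effective divisor $W$. It is zero exactly when $G$ has at most rational double points.

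If $W=0$, then $H^1(\ms O_G)=0$ shows that $\tilde G$ is a K3 surface, and $\chi=2$. If $W\ne0$, the canonical bundle formula gives $\chi\in\{0,1\}$. In both cases $g$ is rational.

\begin{lemma}\label{lem:Y}
The surface $Y$ is the image of $\Phi$. It is either a plane, or a smooth quadric whose rulings are exchanged by $\sigma$. Moreover $\chi\ne0$.
\end{lemma}

\begin{proof}
As $H^1(\ms O_Y)=0$ and $g$ is rational, $h^0(Y,g)=g^2+2$. So $Y$ is mapped isomorphically onto a surface of minimal degree. Unless this is a plane or a smooth quadric, some hyperplane section contains two members of a pencil of curves. Their pull-backs would contradict $(*)$. On a quadric, the two rulings pull back to classes $D$ and $\ol D$, again by $(*)$. In both cases $\Phi^*:H^2(Y,\QQ)\to H^2(Z,\QQ)$ is injective.

Suppose that $\chi=0$. Then every fibre of the relatively minimal model of $\tilde G$ is a multiple of a smooth elliptic curve. The curve $g$ meets every component of the discriminant of $f$ transversally at general points. Hence $R^1f_*\QQ$ is a local system of rank two on the complement $Y^\circ$ of a finite set. It is constant, as $Y^\circ$ is simply connected.

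Put $Z^\circ=f^{-1}(Y^\circ)$. By Lemma \ref{lem:nocon}, all divisors in $\tilde Z\setminus Z^\circ$ are exceptional for $\mu$. Their classes are therefore linearly independent, and so $H^1(Z^\circ,\QQ)=0$. The Leray spectral sequence gives an exact sequence
\[
0\lras\QQ^2\lras H^2(Y^\circ,\QQ)\lras H^2(Z^\circ,\QQ).
\]
But $Z^\circ$ contains the complement of finitely many curves and points in $Z$. So the last map is injective, because $\Phi^*$ is. This is a contradiction.
\end{proof}

In particular $b_1(\tilde G)=0$. The space
\[
P_Y=P\cap\Phi^*H^2(Y,\QQ)
\]
has dimension zero if $Y$ is a plane, and dimension one if $Y$ is a quadric.

For every irreducible curve $\gamma\subset Y$, the divisor $\Phi^*\gamma$ is non-zero, and all its components dominate $\gamma$. We call $\gamma$ \emph{split} if $\Phi^*\gamma$ has more than one component. There are finitely many split curves, and $g$ meets them transversally at general points.

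By a \emph{base curve} on $\tilde G$ we mean an irreducible curve which is mapped into the base locus of $|2F|$. Base curves lie in fibres. No fibre consists only of base curves, because the complement of the base locus is mapped onto the complement of a finite set in $Y$.

\begin{lemma}\label{lem:ker}
Let $\alpha\in P$, and suppose that $\alpha|_{\tilde G}$ is the class of a $\QQ$-divisor $R$ supported in fibres. Then, modulo $\Phi^*H^2(Y,\QQ)$, we can write $\alpha=\sum\alpha_\gamma$. Here $\gamma$ runs over the split curves, and $\alpha_\gamma$ is a $\QQ$-divisor supported on $\Phi^*\gamma$.

If, over some point of $\gamma\cap g$, the divisor $R$ is a combination of the whole fibre and of base curves, then the term $\alpha_\gamma$ can be omitted.
\end{lemma}

\begin{proof}
As $b_1(\tilde G)=0$, a multiple of $\alpha$ is a line bundle which is trivial on the general fibre of $\tilde G$. By the choice of $G$, it is trivial on the general fibre of $f$. Its direct image on $Y$ has rank one, so it has a meromorphic section. This gives the first assertion.

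The difference between $R$ and the restriction of the resulting divisor is supported in fibres and numerically trivial. By Zariski's lemma it is a combination of whole fibres. Now compare the coefficients of those components over the given point which are not base curves. We find that $\alpha_\gamma$ is proportional to $\Phi^*\gamma$.
\end{proof}

Let $G_0$ be the relatively minimal model of $\tilde G$. The involution $\sigma$ descends to $G_0$. It is still free, since blowing up a real point would create real points on $\tilde G$.

\begin{lemma}\label{lem:rank}
The $\sigma^*$-invariant classes of line bundles on $G_0$ span a space of dimension at most $5\chi-1$.
\end{lemma}

\begin{proof}
As $\sigma^*E=-E$, this space is orthogonal to $E$ and does not contain $E$. So it is negative definite, by the index theorem on $H^{1,1}(G_0)$. The oriented four-manifold $G_0/\sigma$ has $b_1=0$, Euler number $6\chi$ and signature $-4\chi$. Therefore $b_2^-(G_0/\sigma)=5\chi-1$.
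\end{proof}

The next lemma supplies the four pairs of curves mentioned in the introduction.

\begin{lemma}\label{lem:eight}
Suppose that $\tilde G$ is a K3 surface. Write $2F|_{\tilde G}=kE+B$, where $k=g^2$ and $B$ is the fixed part of the restricted system. Then the components of $B$ of odd multiplicity are pairwise disjoint, there are at least eight of them, and none of them is real.
\end{lemma}

\begin{proof}
The divisor $B$ is real and consists of base curves. As its support contains no whole fibre, its dual graph is a union of Dynkin diagrams. Let $B'$ be the reduced sum of the components of odd multiplicity, and let $r$ be their number. For each component $C$ of $B$, the number $B'C\equiv BC=2FC$ is even. So the dual graph of $B'$ is a forest in which every vertex has even valency. Such a forest has no edges.

Put $F_0=F-(B-B')/2$. Then $2F_0=kE+B'$ and $F_0^2=-r/2$, so $r$ is divisible by four. If $r\le4$, Riemann--Roch shows that $F_0$ or $-F_0$ is effective. It must be $F_0$, because $2F_0$ is effective and non-zero. Then $F|_{\tilde G}$ is effective too. But $G$ is normal and $H^1(Z,-F)=0$, so $H^0(\tilde G,F)$ is a quotient of $H^0(Z,F)=0$. Hence $r\ge8$.

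Suppose that a component $C$ of $B'$ is real, and let $b$ be its multiplicity in $B$. As $\sigma$ is free, the neighbours of $C$ in $B$ come in conjugate pairs. Their multiplicities are even. Hence $FC=BC/2\equiv b\pmod 2$ is odd. But $F$ is a real line bundle and $C$ is a conic without real points, so $FC$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence for $n=5$ is Theorem \ref{thm:ex}. For the converse, we have $\chi\in\{1,2\}$ by Lemma \ref{lem:Y}.

First let $\chi=1$. By the canonical bundle formula, the image of $W$ in $G_0$ is supported in a single fibre, over a real point $y\in g$. All curves contracted by $\tilde G\to G_0$ lie over $y$, because $W$ is effective. Consider the map $P\to H^2(G_0,\QQ)$ given by restriction and push-forward. Its rank is at most four, by Lemma \ref{lem:rank}.

We apply Lemma \ref{lem:ker} to the kernel. The only term $\alpha_\gamma$ which may remain belongs to a split curve $\gamma$ with $\gamma\cap g=\{y\}$. If there is no such curve, the kernel lies in $P_Y$. If there is one, it is unique, and it is a real line. Then $Y$ is a plane, and $\Phi^*\gamma$ has two components by $(*)$. These span a two-dimensional space containing $F$. In either case the kernel has dimension at most one. Thus $n\le5$.

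Now let $\chi=2$, so that $\tilde G=G_0$ is a K3 surface. Let $m$ be the number of conjugate pairs $\{C,\ol C\}$ of non-real base curves. By Lemma \ref{lem:eight}, we have $m\ge4$. The $m$ classes $C-\ol C$ are independent and $\sigma^*$-invariant. By Lemma \ref{lem:ker}, an element of $P$ whose restriction lies in their span belongs to $P_Y$. Lemma \ref{lem:rank} therefore gives
\begin{equation}\label{count}
n-\dim P_Y+m\le9.
\end{equation}
So $n\le5$, unless $Y$ is a quadric, $n=6$ and $m=4$.

In this last case, $H^0(2F)$ is spanned by the products of sections from two conjugate pencils $|D|$ and $|\ol D|$. A real base curve on $\tilde G$ cannot be contracted to a point of $Z$, as $\sigma$ is free. So its image would be a base curve of both pencils. Every member of $|2F|$ would then be singular along it, whereas $G$ is normal. Hence there are no real base curves on $\tilde G$. By Lemma \ref{lem:eight},
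\[
B=\sum_{j=1}^4b_j(C_j+\ol C_j),
\]
where the eight curves are disjoint and all $b_j$ are odd. It follows that
\[
(F|_{\tilde G})^2=B^2/4=-\sum_{j=1}^4 b_j^2\equiv4\pmod 8.
\]
On the other hand, $(F|_{\tilde G})^2=2F^3=16-4n=-8$. This contradiction finishes the proof.
\end{proof}

\end{document}
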